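\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{\bf A Short Proof of the Oscillation Equivalence\\
for a Linear Delay Impulsive Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berezansky and Braverman proved that all solutions of
$$
\dot x(t)+\sum_{k=1}^m A_k(t)x[h_k(t)]=0,\qquad
x(\tau_j)=B_jx(\tau_j-0),\quad B_j>0,
$$
oscillate exactly when all solutions of
$$
\dot y(t)+\sum_{k=1}^m A_k(t)\prod_{h_k(t)<\tau_j\le t}B_j^{-1}\;y[h_k(t)]=0
$$
do, and that the two fundamental functions are eventually positive
simultaneously. We derive this theorem, and the non-oscillation criterion
behind its original proof, from one remark: the quotient of two functions
with the same jump factors is continuous. For the theorem, the argument
is a condensed form of a substitution due to Yan and Zhao. For the
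criterion, taking the maximum of a quotient replaces all the operator theory.
\end{abstract}

\section{Introduction}

Oscillation of first order delay equations is treated in the monographs
\cite{GL,ABBD}. The study of the impulsive case began with Gopalsamy and
Zhang \cite{GZ}. In 1995 Berezansky and Braverman \cite[Theorem 7]{BB}
showed that, as far as oscillation is concerned, the impulses can be
absorbed into the coefficients.

Their proof rests on a criterion \cite[Theorem 1]{BB}. For non-negative
coefficients it identifies three properties: existence of a non-oscillating
solution, eventual positivity of the fundamental function, and solvability
of a characteristic inequality. The hard step leads from the inequality to
positivity. It uses a representation formula for solutions, compactness of
a Volterra operator, the vanishing of its spectral radius, and a Neumann
series. For equations without impulses, a similar scheme appears in
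\cite[Chapter 2]{ABBD}, and successive approximations are used in
\cite[Chapter 3]{GL}.

The simplest proof of the oscillation equivalence known to us is that of
Yan and Zhao \cite{YZ}, who divide a solution by the product of the impulse
factors. An isomorphism between spaces of functions with and without jumps
was also used by Domoshnitsky, Drakhlin and Litsyn \cite{DDL}; later
extensions of the substitution are in \cite{K,SFG}. The substitution needs
no sign condition on the coefficients. It carries properties from one
equation to the other, but it does not relate the three properties to each
other, so it does not give the criterion.

We give short, self-contained proofs of both results. The gain over
earlier work differs in the two cases.

For the main theorem, the two converse verifications of the substitution
method are merged into one identity, which also yields the assertion on
fundamental functions. This is far shorter than the proof in \cite{BB},
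but the idea is that of \cite{YZ}. For this theorem taken alone, we improve
on \cite{YZ} only in presentation and have not found a simpler idea.

For the criterion, the method itself is simpler. The hard step becomes
Lemma 2, which uses only that a continuous function on a segment attains
its maximum and that a non-negative non-increasing function cannot leave
zero. Comparison theorems of this type go back to Myshkis \cite{My} (see
also \cite{Mo}), and examining the maximum of a quotient is a familiar
device from maximum principles \cite{PW}. We have not seen the criterion
proved in this way, but we do not claim the device as new.

Section 2 contains the definitions and the remark on quotients (Lemma 1).
Theorem 1 is the criterion, and Theorem 2 deals with coefficients that
change sign. The main theorem is Theorem 3. {\em Its proof uses only
Section 2} and can be read before Section 3.

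\section{Preliminaries}

The object of study is the scalar equation
\begin{equation}\label{eq}
(Lx)(t):=\dot x(t)+\sum_{k=1}^m A_k(t)x[h_k(t)]=0,\qquad t\ge 0,
\end{equation}
\begin{equation}\label{imp}
x(\tau_j)=B_jx(\tau_j-0),\qquad j=1,2,\dots
\end{equation}
The following conditions are in force throughout.

(a1) $0<\tau_1<\tau_2<\dots$ and $\tau_j\to\infty$.

(a2) Each $A_k$ is Lebesgue measurable and locally essentially bounded on
$[0,\infty)$, and each $B_j$ is positive.

(a3) Each $h_k:[0,\infty)\to\mathbb R$ is Lebesgue measurable, with
$h_k(t)\le t$.

(a4) Initial functions are bounded and Borel measurable.

\noindent
Only Theorem 1 and Corollary 1 need the further condition

(a5) $h_k(t)\to\infty$ as $t\to\infty$, for every $k$.

\noindent
All of these are among the hypotheses of \cite[Theorem 7]{BB}.

For $s\ge0$, the points $\tau_j>s$ cut $[s,\infty)$ into bounded intervals
closed on the left, which we call {\em pieces}. Let $D_s$ be the linear
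space of functions $x:\mathbb R\to\mathbb R$ that are bounded and Borel on
$(-\infty,s)$, are absolutely continuous on each piece, and satisfy
(\ref{imp}) for all $\tau_j>s$.
\medskip

{\bf Definition.} A {\em solution with initial point $s$} is a function
$x\in D_s$ with $Lx=0$ almost everywhere on $[s,\infty)$. The
{\em fundamental function} $X(\cdot,s)$ is the solution with initial point
$s$ that vanishes on $(-\infty,s)$ and equals $1$ at $s$.
\medskip

{\bf Definition.} A solution with initial point $t_0>0$ is
{\em non-oscillating} if it is positive on $[t_0,\infty)$. If there is no
such solution for any $t_0>0$, we say that {\em all solutions oscillate}.
\medskip

Equations without impulses are the case $B_j\equiv1$. Then membership in
$D_s$ means (a4) together with absolute continuity on every segment $[s,b]$.

The values on $(-\infty,s]$ determine exactly one solution, for the usual
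reason. On the closure $[a,b]$ of a piece, the integrated equation has the
form $x=g+Kx$ in $C[a,b]$. Here $\|K^n\|\le c^n(b-a)^n/n!$ by (a3), where
$c$ is an essential bound for $\sum_k|A_k|$ on $[a,b]$. So it is uniquely
solvable, and (\ref{imp}) gives the starting value on the next piece.

Empty products are equal to $1$. The positive step function
\begin{equation}\label{P}
P(t)=\prod_{\tau_j\le t}B_j,\qquad t\in\mathbb R,
\end{equation}
takes finitely many values on each half-line $(-\infty,s)$, belongs to
every $D_s$, and satisfies
\begin{equation}\label{ratio}
\dot P=0\ \mbox{ a.e.},\qquad
\frac{P[h_k(t)]}{P(t)}=\prod_{h_k(t)<\tau_j\le t}B_j^{-1}.
\end{equation}

\begin{lemma}
Let $v\in D_s$ be positive on $[s,\infty)$, and let $x:\mathbb R\to\mathbb R$
be bounded and Borel on $(-\infty,s)$. Then $x\in D_s$ if and only if
$w=x/v$ is absolutely continuous on every segment $[s,b]$.
\end{lemma}

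{\bf Proof.}
Since $v(\tau_j-0)=v(\tau_j)/B_j>0$, the function $v$ is bounded away from
zero on each piece. Hence $x$ is absolutely continuous on the pieces exactly
when $w$ is. In that case
$$
x(\tau_j)-B_jx(\tau_j-0)=v(\tau_j)\,[w(\tau_j)-w(\tau_j-0)],\qquad \tau_j>s,
$$
so (\ref{imp}) is equivalent to continuity of $w$ at $\tau_j$. \hfill$\Box$

\section{Non-oscillation of the Impulsive Equation}

The next lemma takes the place of the operator argument of \cite{BB}.

\begin{lemma}
Assume $A_k\ge0$. Let $v\in D_s$ be non-negative on $(-\infty,s)$ and
positive on $[s,\infty)$, with $Lv\le0$ a.e.\ on $[s,\infty)$. Then
$X(t,s)/v(t)$ is non-decreasing for $t\ge s$. In particular,
$$
X(t,s)\ge v(t)/v(s)>0,\qquad t\ge s.
$$
\end{lemma}

{\bf Proof.}
Fix $T>s$. By Lemma 1 the quotient $X(\cdot,s)/v$ is continuous on $[s,T]$,
so it attains a maximum $M\ge1/v(s)>0$ at some point $\sigma$. The function
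$z=Mv-X(\cdot,s)\in D_s$ is non-negative on $(-\infty,T]$ and vanishes at
$\sigma$. Therefore
$$
\dot z\le Lz=M\,Lv\le0\qquad\mbox{a.e. on }[s,T].
$$
Thus $z/P$, which is absolutely continuous by Lemma 1, does not increase on
$[s,T]$. Being non-negative and zero at $\sigma$, it is zero at $T$. So for
every $T$ the maximum of the quotient over $[s,T]$ is its value at $T$.
\hfill$\Box$

\begin{theorem}
Assume (a5) and $A_k\ge0$. Then each of the following statements implies
the other two.

1) There is a non-oscillating solution of (\ref{eq}),(\ref{imp}).

2) For some $t_0\ge0$ we have $X(t,s)>0$ whenever $t_0\le s<t$.

3) For some $t_1\ge0$ there is a locally integrable $u\ge0$ on
$[t_1,\infty)$ such that, for almost all $t\ge t_1$,
\begin{equation}\label{char}
u(t)\ge\sum_{k:\,h_k(t)\ge t_1}A_k(t)
\exp\Big\{\int_{h_k(t)}^tu(\xi)\,d\xi\Big\}
\prod_{h_k(t)<\tau_j\le t}B_j^{-1}.
\end{equation}
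\end{theorem}

{\bf Proof.}
To a locally integrable $u$ on $[t_1,\infty)$ attach the function
\begin{equation}\label{v}
v(t)=P(t)\exp\Big\{-\int_{t_1}^tu(\xi)\,d\xi\Big\},\quad t\ge t_1;
\qquad v(t)=0,\quad t<t_1.
\end{equation}
It lies in $D_s$ for every $s\ge t_1$. By (\ref{ratio}), $Lv/v$ is the right
side of (\ref{char}) minus the left side. So (\ref{char}) says precisely
that $Lv\le0$ a.e.\ on $[t_1,\infty)$.
\smallskip

{\bf 1) $\Rightarrow$ 3).}
Let $x$ be a solution with initial point $t_0$, positive on $[t_0,\infty)$.
By (a5) choose $t_1\ge t_0$ with $h_k(t)\ge t_0$ for all $t\ge t_1$ and all
$k$. Scale $x$ so that $x(t_1)=P(t_1)$. Put $v=x$ on $[t_1,\infty)$ and $v=0$
before $t_1$. This deletes only non-negative terms from $Lx$, so
$Lv\le Lx=0$ a.e.\ on $[t_1,\infty)$. By Lemma 1, $v$ has the form (\ref{v})
with the locally integrable function $u=-\frac{d}{dt}\ln(x/P)$. Hence
(\ref{char}) holds, and it forces $u\ge0$.
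\smallskip

{\bf 3) $\Rightarrow$ 2).}
Apply Lemma 2 to the function (\ref{v}), for each $s\ge t_1$.
\smallskip

{\bf 2) $\Rightarrow$ 1).}
Take the solution $X(\cdot,s)$ with any $s>t_0$. \hfill$\Box$
\medskip

The same argument gives the positivity assertion of \cite[Theorem 2]{BB}.
Write $a^{\pm}=\max\{\pm a,0\}$.

\begin{theorem}
Let the $A_k$ have arbitrary signs. If a locally integrable $u$ satisfies
(\ref{char}) with $A_k^+$ in place of $A_k$, then $X(t,s)>0$ for
$t_1\le s\le t$.
\end{theorem}

{\bf Proof.}
Let $L^+$ be the operator $L$ with coefficients $A_k^+$. The function
(\ref{v}) satisfies $L^+v\le0$. If $x=X(\cdot,s)$ is not positive on
$[s,\infty)$, the continuous quotient $x/v$ has a first zero $T>s$. Then
$L^+x=\sum_kA_k^-x[h_k]\ge0$ a.e.\ on $[s,T]$. With $M$ and $z$ as in the
proof of Lemma 2, we again have $\dot z\le L^+z\le0$ a.e.\ on $[s,T]$, and
hence $z(T)=0$. This gives $x(T)=Mv(T)>0$, a contradiction. \hfill$\Box$

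\section{Oscillation of Equations with and without Impulses}

The equation without impulses associated with (\ref{eq}),(\ref{imp}) is
\begin{equation}\label{aux}
(L_0y)(t):=\dot y(t)+\sum_{k=1}^m a_k(t)y[h_k(t)]=0,\qquad
a_k(t)=A_k(t)\prod_{h_k(t)<\tau_j\le t}B_j^{-1}.
\end{equation}
By (\ref{ratio}) its coefficients are measurable and locally essentially
bounded. Let $Y(t,s)$ be its fundamental function.

The following theorem contains \cite[Theorem 7]{BB}. Neither (a5) nor
$A_k\ge0$ is assumed, and in assertion 1) the same $t_0$ serves both
equations.

\begin{theorem}
Under (a1)--(a4),
\begin{equation}\label{XY}
X(t,s)=\frac{P(t)}{P(s)}\,Y(t,s),\qquad 0\le s\le t,
\end{equation}
and the following assertions hold.

1) For every $t_0\ge0$, the function $X(t,s)$ is positive on the set
$t_0\le s<t$ if and only if $Y(t,s)$ is.

2) All solutions of (\ref{eq}),(\ref{imp}) oscillate if and only if all
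solutions of (\ref{aux}) do.

3) A non-oscillating solution exists for (\ref{eq}),(\ref{imp}) if and only
if one exists for (\ref{aux}).
\end{theorem}

{\bf Proof.}
Fix $s\ge0$ and write $x=Py$, as in \cite{YZ}. Since $P$ takes finitely many
positive values on $(-\infty,s)$, the functions $x$ and $y$ satisfy (a4)
simultaneously. When they do, Lemma 1 shows that $x\in D_s$ exactly when $y$
is absolutely continuous on every $[s,b]$. For such $y$, (\ref{ratio}) gives
$$
L(Py)=P\dot y+\sum_{k=1}^mA_k\,P[h_k]\,y[h_k]=P\,L_0y
\qquad\mbox{a.e. on }[s,\infty).
$$
So $y\mapsto Py$ is a bijection between the solutions of the two equations
with initial point $s$. It preserves the sign at every point, which proves
2) and 3). It takes $Y(\cdot,s)$ to the solution that vanishes before $s$
and equals $P(s)$ at $s$, that is, to $P(s)X(\cdot,s)$. This is (\ref{XY}),
and 1) follows. \hfill$\Box$
\medskip

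Theorems 1 and 3 together give the full chain of equivalences of \cite{BB}.
\medskip

{\bf Corollary 1.}
{\em Assume (a5) and $A_k\ge0$. The following five properties are
equivalent: (\ref{eq}),(\ref{imp}) has a non-oscillating solution;
(\ref{aux}) has a non-oscillating solution; $X(t,s)>0$ for all large $s$
and all $t>s$; $Y(t,s)>0$ for all large $s$ and all $t>s$; inequality
(\ref{char}) has a non-negative locally integrable solution for some $t_1$.}
\medskip

The sign condition cannot be dropped here, although Theorem 3 does not need
it. The equation $\dot x(t)+2x(t-1)-2x(t-2)=0$ has the solution $x\equiv1$,
while $X(s+2,s)=-1$ for every $s$.

Finally, we recover the explicit $1/e$ test from \cite[Theorem 3]{BB}.
\medskip

{\bf Corollary 2.}
{\em Let $t_1\ge0$ and $g(t)=\max\{t_1,\min_kh_k(t)\}$. If
$$
\int_{g(t)}^t\sum_{k=1}^m a_k^+(\xi)\,d\xi\le\frac1e
\qquad\mbox{for almost all }t\ge t_1,
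$$
then $X(t,s)$ and $Y(t,s)$ are positive for $t_1\le s\le t$.}
\medskip

{\bf Proof.}
For $u=e\sum_ka_k^+$, every exponential in (\ref{char}) is at most $e$, so
the hypothesis of Theorem 2 holds. Then use (\ref{XY}). \hfill$\Box$

\end{document}
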